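\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\He}{\mathbb H}
\newcommand{\W}{\mathbb W}
\newcommand{\F}{\mathbb F}
\newcommand{\Sq}{\mathcal S^q}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\Pp}{\mathcal P}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\dirac}[1]{[\![#1]\!]}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[Sharp Lipschitz approximation]{Sharp Lipschitz approximation of rectifiable cycles in Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Lipschitz approximation theorem of Monti and Stefani from $H$-perimeter minimizing boundaries to integer rectifiable cycles of bounded height in $\He^n$, with any codimension $k\le n$, any multiplicity, and no minimality assumption. A cycle with excess $\e$ over a non-abelian vertical subgroup agrees with a multi-valued $L$-intrinsic Lipschitz graph outside a set of measure $C\e/L^2$. Over an abelian subgroup the bound is $C\e/L^4$, provided that $L^2$ is at least the height. Both bounds are optimal.
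\end{abstract}

\maketitle

\section{Introduction}

The regularity theory of minimal surfaces begins by replacing an almost flat surface with a Lipschitz graph. In Euclidean space this can be done in great generality. An integral current without boundary in a cylinder, with excess $\e$, agrees with the graph of a multi-valued $L$-Lipschitz function outside a set of measure $C\e/L^2$. De Lellis and Spadaro \cite{DS} deduced this from the $BV$ estimate on slices of Jerrard and Soner \cite{JS}, and used it as the first step towards Almgren's approximation theorem. Minimality plays no role in that step.

In the Heisenberg group $\He^n$, approximation by the intrinsic Lipschitz graphs of \cite{FSSC06} was introduced by Monti \cite{M} for $H$-perimeter minimizers. For $n\ge2$ and $0<\alpha<\frac12$, Monti and Stefani \cite[Theorem~1.2]{MS} obtained Lipschitz constant $C\e^\alpha$, error $C\e^{1-2\alpha}$ and energy $C\e$. Pinamonti, Stefani and Verzellesi \cite{PSV} treated a class of step two groups, with an unspecified dependence on the Lipschitz constant. These results concern (almost) minimizers of codimension one and multiplicity one. As is explained in \cite{MS}, an estimate on slices was missing, and the proof there goes through the height bound for minimizers of \cite{MV}.

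We prove an estimate on slices, and with it an optimal approximation theorem for the rectifiable currents of low codimension of \cite{FSSC07}. Let $1\le k\le n$ and $q=2n+2-k$. Fix a splitting $\He^n=\W V$, where $V$ is a horizontal subgroup of dimension $k$ and $\W$ is a complementary vertical subgroup, and write $p=\pi(p)h(p)$ accordingly. Let $D_R\subset\W$ be the disk of radius $R$ and $\Cyl_R=\pi^{-1}(D_R)$. A rectifiable cycle $T=(S,\nu,m)$ consists of an $H$-rectifiable set $S$, a unit horizontal normal $k$-covector $\nu$ and an integer multiplicity $m$, and has no boundary. Its mass measure and its excess are
\[
\mu=m\,\Sq\llcorner S,\qquad \e=\frac12\int_{\Cyl_R}|\nu-\nu_0|^2\,d\mu,
\]
where $\nu_0$ is the normal of $\W$. Its degree is the number of times it covers $D_R$, counted with signs, and its height is $\sup_S|h|$. Details are in Section~\ref{sec:pre}. Set
\[
\beta=2\quad\text{if $\W$ is non-abelian},\qquad \beta=4\quad\text{if $\W$ is abelian}.
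\]
Thus $\beta=2$ when $k<n$, $\beta=4$ in $\He^1$, and both values occur when $k=n\ge2$.

\begin{theorem}\label{th:main}
Let $1\le k\le n$ and $Q\ge1$. There are constants $R,C\ge1$, depending only on $Q$ and on the splitting, for which the following holds. Let $T$ be a rectifiable cycle in $\Cyl_R$ of degree $Q$ and height at most $h_0\in(0,1]$. Let $0<L\le1$, and if $\W$ is abelian assume that $L\ge\sqrt{h_0}$. Then there are a Borel set $K\subset D_1$ and an $L$-intrinsic Lipschitz function $\phi\colon K\to\mathcal A_Q(V)$ such that
\begin{gather}
\phi(w)=\sum_{v\in V:\ wv\in S}m(wv)\dirac v\qquad\text{for all }w\in K,\label{eq:graph}\\
|D_1\setminus K|+\mu\big(\pi^{-1}(D_1\setminus K)\big)\le C\,\frac{\e}{L^\beta}.\label{eq:error}
\end{gather}
\end{theorem}

Here $\mathcal A_Q(V)$ is the set of sums of $Q$ Dirac masses $\dirac{v}$. For $Q\ge2$ we do not address the extension of $\phi$ outside $K$. For $Q=1$ we obtain an entire graph with controlled energy.

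\begin{theorem}\label{th:single}
If $Q=1$, the function in Theorem~\ref{th:main} can be taken to be the restriction of an $L$-intrinsic Lipschitz function $\phi\colon\W\to V$ with
\[
\sup_\W|\phi|\le h_0,\qquad \Sq\big((S\triangle\gr(\phi))\cap\Cyl_1\big)\le C\frac{\e}{L^\beta},\qquad \int_{D_1}|\nabla^\phi\phi|^2\,dw\le C\e .
\]
\end{theorem}

Let $n\ge2$ and let $E$ be a $(\Lambda,r_0)$-minimizer as in \cite{MS}, with $0\in\de E$ and small excess in a large cylinder. By \cite[Theorem~1.3, Lemmas~3.3 and~3.4]{MV}, its boundary gives a cycle in $\Cyl_R$ of degree one and height at most a constant times the $\frac1{2(2n+1)}$-th power of the excess. Hence Theorem~\ref{th:single}, with $k=1$ and $L$ the $\alpha$-th power of the excess, contains \cite[Theorem~1.2]{MS}. The choice $L=1$ gives the estimates of \cite[Theorem~1.1]{MS}.

In the class of cycles, neither the error nor the restriction on $L$ can be improved, apart from constants.

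\begin{theorem}\label{th:sharp}
Fix the splitting, $Q\ge1$ and $R\ge1$. There is $c>0$ with the following properties, in which $K\subset D_1$ is any Borel set where \eqref{eq:graph} defines an $L$-intrinsic Lipschitz function.
\begin{enumerate}
\item[(a)] For all $L,h_0\in(0,1]$ and $0<\eps\le L^\beta$ there is a cycle in $\Cyl_R$ of degree $Q$, height at most $h_0$ and excess at most $\eps$, for which $|D_1\setminus K|\ge c\,\eps/L^\beta$.
\item[(b)] If $\W$ is abelian and $0<h_0\le c$, there is a cycle in $\Cyl_R$ of degree $Q$, height at most $h_0$ and excess zero, for which $|D_1\setminus K|\ge c$ whenever $L\le c\sqrt{h_0}$.
\end{enumerate}
\end{theorem}

The truncation of a maximal function in our proof comes from \cite{DS,MS}. The new ingredient is Proposition~\ref{prop:slices}, which compares the slices of $T$ by the cosets of $V$ inside a thin slab. Two cosets of $V$ do not stay at a constant distance, so the comparison is local in height, and the local information is put together by a matching argument. In codimension $n$ the boundary operator has order two, and it controls only certain second derivatives of the current. If $\W$ is non-abelian, one of the two derivatives can be taken across the slab and integrated out. If $\W$ is abelian this is impossible, and we use positivity together with anisotropic automorphisms. Those automorphisms, and an exponent $4$ linked to them, appear in the work of Naor and Young \cite{NY} on $\He^1$. Slices of Heisenberg currents by level sets of functions, which we do not need, are studied in \cite{Ca,AC}.

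\section{Preliminaries}\label{sec:pre}

This section collects the notation and the known results that we use. The letter $C$ denotes constants depending only on the splitting and, from Section~\ref{sec:lip} on, on $Q$. Further dependences are shown by subscripts.

\subsection{The Heisenberg group}
We let $\He^n=\R^{2n}\times\R$, with product
\[
(z,t)(z',t')=\big(z+z',\,t+t'+\tfrac12\omega(z,z')\big),
\]
where $\omega$ is the standard symplectic form. This differs from \cite{MS} by a rescaling of $t$. The dilations are $\Delta_r(z,t)=(rz,r^2t)$. The norm $\|(z,t)\|=\max\{|z|,|t|^{1/2}\}$ defines a left invariant distance, open balls $B_r(p)$, and the spherical Hausdorff measure $\Sq$. Centers equal to $0$ are omitted.

We identify $Z\in\R^{2n}$ with the point $(Z,0)$ and with the corresponding left invariant vector field, so that $[Z,Z']=\omega(Z,Z')\de_t$. The contact form is $\theta=dt-\frac12\omega(z,dz)$, and a map $F$ is \emph{horizontal} if $F^*\theta=0$. The symplectic orthogonal of a subspace $E$ is $E^\omega$.

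Given an isotropic $k$-plane, choose linear symplectic coordinates $(x,y,z')\in\R^k\times\R^k\times\R^{2n-2k}$ in which it is $\{y=0,z'=0\}$, and let $\tilde t=t-\frac12x\cdot y$. In the \emph{adapted coordinates} $(x,y,z',\tilde t)$ we have
\begin{equation}\label{eq:coord}
\theta=d\tilde t+y\cdot dx-\tfrac12\omega(z',dz'),\qquad X_i=\de_{x_i}-y_i\de_t,\qquad Y_i=\de_{y_i}.
\end{equation}

\subsection{Splittings}
Let $\R^{2n}=W\oplus V$ with $V$ isotropic of dimension $k$, and let $\W=W\times\R$. The sum need not be orthogonal. The group $\W$ is abelian exactly when $k=n$ and $W=W^\omega$. The map $h\colon\He^n\to V$ is a homomorphism. We write $D_r=B_r\cap\W$, and $V_r(v)$, $W_r$ for Euclidean balls in $V$ and $W$.

On $\W$ we use the Haar measure $dw=\Sq\llcorner\W$, also written $|\cdot|$, and on $\He^n$ the bi-invariant measure $dg=dw\,dv$, $g=wv$. Since $\pi(gp)=g\pi(p)h(g)^{-1}$, left translations preserve the measure of projections. In particular $|\pi(B_r(p))|=Cr^q$, and $\Sq$-null sets have null projection.

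Let $\nu_0$ be a unit simple $k$-covector on $\R^{2n}$ with kernel $W$, and let $\vec V$ be the $k$-vector spanning $V$ with $\nu_0(\vec V)=1$.

\subsection{Rectifiable cycles}
Let $\tau$ be a $k$-form in the differentials $dz_i$, whose coefficients are measures on an open set $\Omega$. We call $\tau$ a \emph{cycle} if its boundary in Rumin's complex \cite{R,FSSC07} vanishes. This means that $\int\tau\wedge d\gamma=0$ for all smooth $(2n-k)$-forms $\gamma$ with compact support in $\Omega$ such that $\theta\wedge\gamma=0$ and $d\theta\wedge\gamma=0$ if $k<n$, or $\theta\wedge d\gamma=0$ if $k=n$. Averages of left translates of $\tau$ are cycles on smaller sets, so cycles can be mollified.

\begin{lemma}[Rumin]\label{lem:stokes}
If $\tau$ is a smooth cycle, then $\tau+\theta\wedge\sigma$ is closed for some smooth form $\sigma$. Hence $\int F_0^*\tau=\int F_1^*\tau$ for smooth horizontal maps $F_0,F_1$ of a closed $k$-ball that are homotopic in $\Omega$ with fixed boundary.
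\end{lemma}

\begin{proof}
If $k<n$, duality shows that $d\tau$ lies in the ideal generated by $\theta$ and $d\theta$. If $k=n$, every $(n+1)$-form does. So we can choose $\sigma$ with $d(\tau+\theta\wedge\sigma)=\theta\wedge\sigma'$, where $\sigma'$ is a $k$-form in the $dz_i$. If $k<n$, differentiating gives $\omega\wedge\sigma'=0$, and so $\sigma'=0$. If $k=n$, any test $n$-form $\gamma_0$ can be corrected by a multiple of $\theta$ to an admissible $\gamma$. Then $\int\theta\wedge\sigma'\wedge\gamma_0=\pm\int\tau\wedge d\gamma=0$, and again $\sigma'=0$. The last assertion is Stokes' theorem.
\end{proof}

An \emph{$H$-regular submanifold} $\Sigma$ is locally the zero set of a continuous $\R^k$-valued map $f$ whose horizontal differential $d_Hf$ is continuous and of rank $k$. Its normal $\nu_\Sigma$ is $d_Hf_1\wedge\dots\wedge d_Hf_k$, normalized. A Borel set $S$ is \emph{$H$-rectifiable} if countably many such submanifolds cover $\Sq$-almost all of it. Its normal is then defined almost everywhere up to sign. A \emph{rectifiable cycle} in $\Omega$ is a triple $T=(S,\nu,m)$, with $S\subset\Omega$ an $H$-rectifiable set, $\nu$ a Borel choice of normal and $m\colon S\to\{1,2,\dots\}$ a Borel function, such that $\mu=m\,\Sq\llcorner S$ is finite and $\tau=\nu\mu$ is a cycle. Reduced boundaries of sets of finite $H$-perimeter are examples, by \cite{FSSC01}. We set
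\[
\tau_0=\tau(\vec V),\qquad \tau'=\tau-\tau_0\nu_0 .
\]
Then $|\tau_0|\le C\mu$ and $|\tau'|+\tau_0^-\le C|\nu-\nu_0|\mu$, where $\tau_0^-$ is the negative part.

\subsection{Area formula and slices}
For every Borel function $f\ge0$,
\begin{equation}\label{eq:area}
\int_\W\sum_{p\in S\cap wV}f(p)\,dw=\int_Sf\,|\nu(\vec V)|\,d\Sq .
\end{equation}
It suffices to check this on an $H$-regular $\Sigma$. Where $\nu_\Sigma(\vec V)\ne0$, $\Sigma$ is locally an intrinsic graph over $\W$, and \eqref{eq:area} is the area formula of \cite{CM}; see also \cite{JNV}. Where $\nu_\Sigma(p)(\vec V)=0$, some unit linear function of $z$ vanishes on $V$ and oscillates by $o(r)$ on $\Sigma\cap B_r(p)$, locally uniformly in $p$. Thus $|\pi(\Sigma\cap B_r(p))|=o(r^q)$, and these points have null projection.

For a.e.\ $w\in\W$, the \emph{slice}
\[
T_w=\sum_{v:\ wv\in S}m(wv)\,\operatorname{sgn}\big(\nu(wv)(\vec V)\big)\dirac v
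\]
is therefore a finite sum, and $\int f\,d\tau_0=\int_\W\int_Vf(wv)\,dT_w(v)\,dw$. The same holds for $|\tau_0|$ and $|T_w|$. A cycle in $\Cyl_R$ has \emph{degree} $Q$ if $T_w(V)=Q$ for a.e.\ $w\in D_R$.

We call $p\in\Omega$ \emph{regular} if either $p\notin S$ and $\mu(B_r(p))=o(r^q)$, or $p\in S$ and there is an $H$-regular $\Sigma\ni p$ with $\nu_\Sigma(p)=\nu(p)$ and
\begin{equation}\label{eq:regular}
\big|\tau-m(p)\nu_\Sigma\,\Sq\llcorner\Sigma\big|(B_r(p))=o(r^q).
\end{equation}
By the density theorems \cite[2.10.19]{F} and Lebesgue's theorem for the locally doubling measures $\Sq\llcorner\Sigma$, $\Sq$-almost every point is regular. So, for a.e.\ $w$, \emph{every} point of $wV\cap\Omega$ is regular.

For a signed measure $\xi$ on $V$, let $\F_{v,s}(\xi)$ be the supremum of $\int f\,d\xi$ over the $1$-Lipschitz functions $f$ vanishing outside $V_s(v)$. Let $G^a$ be the open $a$-neighborhood of $G\subset V$.

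\begin{lemma}\label{lem:count}
Let $\xi,\xi'$ be non-negative and integer valued on $V_s(v)$, with $\F_{v,s}(\xi-\xi')<a$. If $G^a\subset V_s(v)$, then $\xi(G)\le\xi'(G^a)$.
\end{lemma}

\begin{proof}
The function $(a-\operatorname{dist}(\cdot,G))^+$ gives $a\,\xi(G)<a\,\xi'(G^a)+a$.
\end{proof}

\subsection{Intrinsic Lipschitz functions}
A function $\phi\colon K\to\mathcal A_Q(V)$ is \emph{$L$-intrinsic Lipschitz} if, for all $w,w'\in K$, we can write $\phi(w)=\sum_i\dirac{v_i}$ and $\phi(w')=\sum_i\dirac{v_i'}$ with
\[
|v_i-v_i'|\le L\,\big\|\pi\big((wv_i)^{-1}w'v_i'\big)\big\|,\qquad i=1,\dots,Q.
\]
For $Q=1$ this is the definition used in \cite{MS}, and $\gr(\phi)=\{w\phi(w)\}$. By Vittone's theorems \cite[Theorems~1.1 and~1.2]{V}, an intrinsic Lipschitz $\phi\colon\W\to V$ has an $H$-rectifiable graph, whose blow-ups at $w\phi(w)$ converge to a vertical subgroup for a.e.\ $w$. The horizontal part of this subgroup is the graph of a linear map $\nabla^\phi\phi(w)\colon W\to V$, the \emph{intrinsic gradient}.

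\section{An estimate on slices}\label{sec:slices}

In this section $T$ is a rectifiable cycle in an open set $\Omega$. For $\rho>0$ define an automorphism $\Theta_\rho$ by
\[
\Theta_\rho=\Delta_\rho\quad\text{if }\beta=2,\qquad \Theta_\rho(v+Z,t)=(v+\rho Z,\rho t)\quad\text{if }\beta=4,
\]
where $v\in V$ and $Z\in W$. It commutes with $\pi$ and with dilations. Fix $\rho\ge1$, let $\|p\|_*=\|\Theta_\rho^{-1}p\|$, and let $d_*$, $B^*_s(p)$, $D^*_s$ be the corresponding distance, balls and disks. For $v\in V$, $w\in\W$ and $p\in\He^n$,
\begin{equation}\label{eq:norms}
\|v\|_*\le|v|,\qquad \frac{\|w\|}{\rho}\le\|w\|_*\le\frac{\|w\|}{\rho^{2/\beta}},\qquad \frac{\|p\|}{C\rho}\le\|p\|_*\le C\|p\|.
\end{equation}
Moreover $|\pi(B_s^*(p))|=C|D_s^*|$. No constant below depends on $\rho$. We set
\[
P_s(p)=\{w\in\W: d_*(p,w\,h(p))<s\},\qquad \eta=\big(\rho|\nu-\nu_0|+\rho^2|\nu-\nu_0|^2\big)\mu .
\]
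Note that $|P_s(p)|=|D_s^*|$.

\begin{proposition}\label{prop:slices}
There is a constant $c_0$, depending only on the splitting, such that for every $\vartheta>0$ there is $A\ge c_0$ with the following property. If $\rho\ge A$ is a power of $2$ and $B^*_{As}(p)\subset\Omega$, then
\[
\fint_{P_s(p)}\fint_{P_s(p)}\frac{\F_{h(p),s}(T_w-T_{w'})}{s}\,dw\,dw'\le\frac{\vartheta\,\mu(B^*_{c_0s}(p))+A\,\eta(B^*_{As}(p))}{|D_s^*|}.
\]
\end{proposition}

The proof rests on three lemmas. For a measure $\sigma$ we write $(\sigma\star\psi)(g)=\int\psi(g^{-1}p)\,d\sigma(p)$, so that
\begin{equation}\label{eq:young}
\int_O|\sigma\star\psi|\,dg\le\|\psi\|_{L^1}\,|\sigma|(O\cdot\spt\psi).
\end{equation}
Given $0<\eps\le1$, define the counting function $N(wv)=T_w(V_\eps(v))$. By Fubini's theorem,
\begin{equation}\label{eq:N}
\int fN\,dg=\int\Big(\int_{V_\eps}f(pv)\,dv\Big)d\tau_0(p).
\end{equation}
The first lemma is an elementary estimate in the spirit of the flat compactness theorem of \cite{JP}.

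\begin{lemma}\label{lem:cont}
If $\|b\|\le\kappa^2\le1$ and $O$ is a bounded Borel set with $OB_C\subset\Omega$, then
\[
\int_O|N(gb)-N(g)|\,dg\le C\kappa\,\mu(OB_C).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:N}, mollifying $\tau$ mollifies $N$. So we may assume that $\tau$ is smooth, with $|\tau|$ in place of $\mu$. Then $N(g)$ is a fixed multiple of $\int_{gV_\eps}\tau$.

In coordinates adapted to $V$, write $b=(x_0,y_0,z_0',\tilde t_0)$ and $a(x)=\tilde t_0-y_0\cdot(x-x_0)$. Let $\kappa'=\kappa+|x_0|\le C\kappa$. Choose $\chi\in C_c^\infty(V_{\eps+2\kappa'})$ equal to $1$ on $V_{\eps+\kappa'}$, with $|\nabla^j\chi|\le C\kappa^{-j}$ for $j\le2$, and let
\[
F(x)=\big(x,\,-\nabla(\chi a),\,\chi z_0',\,\chi a\big),\qquad x\in V_{\eps+2\kappa'}.
\]
By \eqref{eq:coord}, $F$ is horizontal. It satisfies $|DF|\le C$ and maps $V_\eps(x_0)$ onto $bV_\eps$. Scaling $\chi$ to zero deforms $F$ into the inclusion, inside $B_C$ and with fixed boundary. Lemma~\ref{lem:stokes} gives
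\[
|N(gb)-N(g)|\le C\int_{V_{\eps+2\kappa'}\setminus V_\eps(x_0)}|\tau|(gF(x))\,dx+C\int_{V_{\eps+2\kappa'}\setminus V_\eps}|\tau|(gx)\,dx .
\]
Both domains have measure at most $C\kappa$. We conclude by integrating in $g$.
\end{proof}

In the next lemma, $\Pp(\cdot)$ stands for a linear combination, with constant coefficients, of left invariant horizontal derivatives of order at most two of the components of its argument. When $\W$ is abelian, we fix adapted coordinates with $V=\{y=0\}$ and $W=\{x=0\}$, and we let $\tau^{(j)}$ be the part of $\tau$ containing exactly $j$ factors $dy_i$. A unit simple covector $\nu$ near $\nu_0$ is a multiple of $\bigwedge_i(dx_i+\sum_ja_{ij}dy_j)$ with $|a_{ij}|\le C|\nu-\nu_0|$. Hence, for rectifiable cycles,
\begin{equation}\label{eq:tauj}
|\tau^{(j)}|\le C|\nu-\nu_0|^j\mu .
\end{equation}

\begin{lemma}\label{lem:pde}
Every cycle $\tau$ satisfies the following identities in the sense of distributions.
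\begin{enumerate}
\item[(i)] If $k<n$, then $U\tau_0=\Pp(\tau')$ for all $U\in W$.
\item[(ii)] If $k=n$ and $\W$ is non-abelian, then $UU'\tau_0=\Pp(\tau')$ for all $U\in W$, $U'\in W^\omega$.
\item[(iii)] If $\W$ is abelian, then $\de_t\tau_0+\sum_iX_iY_i\tau_0=\Pp(\tau^{(1)})$, and $Y_i^2\tau_0=\Pp(\tau^{(1)},\tau^{(2)})$ for each $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\tau$ is smooth.

Let $k<n$ and pick $0\ne U_0\in W\cap V^\omega$. The form $\omega(\cdot,U_0)$ vanishes on $V$, so it does not vanish on $W$. By linearity we may assume that $\omega(U,U_0)=1$. Write $\vec V=e_1\wedge\dots\wedge e_k$ and let $E_i=e_i-\omega(U,e_i)U_0$. The fields $U,E_1,\dots,E_k$ span an isotropic plane, so they commute, and $d\tau(U,E_1,\dots,E_k)=0$ by Lemma~\ref{lem:stokes}. Since $\nu_0(E_1,\dots,E_k)=1$ and $U\in\ker\nu_0$, this is (i).

Let now $k=n$, and take coordinates adapted to an arbitrary Lagrangian plane $\Lambda$. Let $\tau_X=\tau(X_1,\dots,X_n)$, and let $\tau_{ij}$ be obtained by putting $Y_j$ in the $i$-th place. For $f\in C_c^\infty(\R^n)$ the maps $F_a(x)=(x,-a\nabla f,af)$ are horizontal, and $\de_iF_a=X_i-a\sum_jf_{ij}Y_j$. By Lemma~\ref{lem:stokes}, applied near a point that we translate to the origin,
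\[
0=\frac{d}{da}\Big|_{a=0}\int F_a^*\tau=\int_\Lambda\Big(f\,\de_t\tau_X-\sum_if_i\,Y_i\tau_X-\sum_{i,j}f_{ij}\tau_{ij}\Big)dx .
\]
Integrating by parts we obtain, at every point and for every symplectic basis,
\begin{equation}\label{eq:rumin}
\de_t\tau_X+\sum_iX_iY_i\tau_X=\sum_{i,j}X_iX_j\tau_{ij}.
\end{equation}
If $\W$ is abelian, the basis fixed above gives the first identity in (iii). Replacing the pair $(X_i,Y_i)$ by $(Y_i,-X_i)$ gives the second.

To prove (ii), by bilinearity we may assume that $U\notin W^\omega$ and $U'\notin W$. We first find a Lagrangian $\Lambda\ni U,U'$ with $\Lambda\cap W=\R U$. The plane $I=\operatorname{span}\{U,U'\}$ is isotropic, $W\cap I=\R U$, and $\dim(W\cap I^\omega)=n-1$. So the image $E$ of $W\cap I^\omega$ in the symplectic space $I^\omega/I$ has half its dimension. Such a subspace has a Lagrangian complement. Indeed, let $E_0=E\cap E^\omega$, $E=E_0\oplus E_1$ and $E^\omega=E_0\oplus E_2$. One adds the graph of an antisymplectic isomorphism $E_1\to E_2$ to a Lagrangian complement of $E_0$ in $(E_1\oplus E_2)^\omega$. We let $\Lambda$ be the preimage of this complement of $E$.

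Choose a symplectic basis adapted to $\Lambda$ with $X_1=U$. Then $(\nu_0)_X=0$, and $(\nu_0)_{ij}=0$ for $i\ne1$. The linear form $\nu_0(\cdot,X_2,\dots,X_n)$ has the hyperplane $W+\Lambda$ as its kernel, so it equals $c\,\omega(U',\cdot)$ with $c\ne0$. Thus $\sum_j(\nu_0)_{1j}X_j=cU'$. Substituting $\tau=\tau_0\nu_0+\tau'$ in \eqref{eq:rumin} gives (ii).
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $\psi\in C_c^\infty(B_2)$, $u=\tau_0\star\psi$ and $O=D_1^*V_1$. Let $\rho$ be a power of $2$, let $1\le M\le\rho$, and assume that $B^*_{CM}\subset\Omega$. Then, for all $b\in D_4^*$,
\[
\int_O|u(gb)-u(g)|\,dg\le C_\psi\big(M^{-1}\mu(B_C^*)+M^3\eta(B^*_{CM})\big).
\]
\end{lemma}

\begin{proof}
We treat the three cases of Lemma~\ref{lem:pde} in turn.

\medskip
\textit{Case 1: $k<n$.}
Let $\widehat Z$ be the right invariant field equal to $Z$ at the origin. Then
\[
Z(\tau_0\star\psi)=-\tau_0\star\widehat Z\psi,\qquad \tau_0\star Z\psi=-(Z\tau_0)\star\psi,\qquad \widehat Z\psi=Z\psi+\de_t\big(\omega(Z,z)\psi\big).
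\]
If $E\subset\R^{2n}$ is not isotropic, then $\de_t$ is the commutator of two fields in $E$. Therefore
\begin{equation}\label{eq:right}
Z\in E\quad\Longrightarrow\quad\widehat Z\psi=\sum_iZ_i\psi_i\quad\text{with }Z_i\in E,\ \psi_i\in C_c^\infty(B_2).
\end{equation}
Taking $E=W$, Lemma~\ref{lem:pde}(i) gives $|\nabla_Wu(g)|\le C_\psi|\tau'|(B_2(g))$, where $\nabla_W$ is the gradient along $W$.

As $W$ is not isotropic, $0$ and $b$ are joined in $\W$ by a horizontal polygon of length at most $C\rho$. Hence, for smooth $f$,
\begin{equation}\label{eq:path}
\int_O|f(gb)-f(g)|\,dg\le C\rho\int_{O'}|\nabla_Wf|\,dg,\qquad O'=B_{C\rho}\cap\{|h|<1\}.
\end{equation}
For $f=u$ the right-hand side is at most $C_\psi\eta(B_C^*)$.

\medskip
\textit{Case 2: $k=n$ and $\W$ non-abelian.}
Neither $W$ nor $W^\omega$ is isotropic. Fix $U'\in W^\omega\setminus W$. Left and right invariant fields commute. So, for $U\in W$, two applications of \eqref{eq:right} give $\widehat{U'}\widehat U\psi=\sum U_iU_j'\psi_{ij}$ with $U_i\in W$ and $U_j'\in W^\omega$. By Lemma~\ref{lem:pde}(ii),
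\[
|U'\nabla_Wu(g)|\le C_\psi|\tau'|(B_2(g)).
\]
Let $\bar u(g)=\fint_0^\rho u(g\cdot aU')\,da$. Since $U'$ commutes with $W$,
\[
|\nabla_W(u-\bar u)(g)|\le\int_0^\rho|U'\nabla_Wu|(g\cdot aU')\,da .
\]
Since $h(U')\ne0$, each integral line of $U'$ spends a bounded time in $O'$. Thus $\int_{O'}\int_0^\rho f(g\cdot aU')\,da\,dg\le C\int_{B_{C\rho}}f\,dg$ for $f\ge0$, with a larger $C$. It follows that
\[
\rho\int_{O'}|\nabla_W(u-\bar u)|\,dg\le C_\psi\,\eta(B_C^*),\qquad \int_{O'}|\bar u|\,dg\le\frac{C_\psi}{\rho}\,\mu(B_C^*).
\]
We conclude by \eqref{eq:path} with $f=u-\bar u$, because $O\cup Ob\subset O'$ and $\rho\ge M$.

\medskip
\textit{Case 3: $\W$ abelian.}
Let $\zeta\in C_c^\infty(B_C)$ have zero integral on each coset of $\W$. We claim that, for any cycle, any bounded Borel set $E$ and any $M\ge1$,
\begin{equation}\label{eq:onestep}
\int_E|\tau_0\star\zeta|\,dg\le C_\zeta\Big(\frac{|\tau_0|(EB_C)}{M}+\Big(\frac{\tau_0^-}{M}+M^3|\tau^{(1)}|+M^3|\tau^{(2)}|\Big)(EB_CW_{CM})\Big),
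\end{equation}
provided that the last set lies in the domain. Here $C_\zeta$ depends only on bounds for finitely many derivatives of $\zeta$.

By \eqref{eq:coord}, $\zeta=\de_t\zeta_0+\sum_iY_i\zeta_i$ with smooth functions supported in a fixed ball. By the first identity in Lemma~\ref{lem:pde}(iii), it is enough to consider $\zeta=Y_i\chi$. Writing $\chi$ as a difference, we may assume that $\chi\ge0$. Let $\chi_a(p)=\chi(p\cdot aY_i)$ and $f(a)=(\tau_0\star\chi_a)(g)$. Then $f'(0)=(\tau_0\star\zeta)(g)$ and $f(a)\ge-(\tau_0^-\star\chi_a)(g)$. Taylor's formula at $a=\pm M$ gives
\[
|f'(0)|\le\frac1M\Big(|\tau_0|\star\chi+\tau_0^-\star(\chi_M+\chi_{-M})\Big)(g)+\int_{-M}^M|f''(a)|\,da .
\]
Now $f''(a)=((Y_i^2\tau_0)\star\chi_a)(g)$. For $|a|\le M$, the horizontal derivatives of $\chi_a$ of order at most two have $L^1$ norm at most $C_\chi M^2$. The second identity in Lemma~\ref{lem:pde}(iii) and \eqref{eq:young} prove \eqref{eq:onestep}.

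Write $\rho=2^l$. For $0\le j\le l$ let
\[
u_j=2^{-j(n+1)}\,\tau_0\star(\psi\circ\Theta_{2^j}^{-1}),\qquad M_j=2^{(l-j)/4}M .
\]
The pull-back $\hat\tau=\Theta_{2^j}^*\tau$ is a cycle. Its components are $\hat\tau^{(i)}=2^{ij}\tau^{(i)}\circ\Theta_{2^j}$, in the sense of distributions. For $j<l$ we have
\[
(u_{j+1}-u_j)\circ\Theta_{2^j}=\hat\tau_0\star\zeta,\qquad \zeta=2^{-n-1}\psi\circ\Theta_2^{-1}-\psi,
\]
and $\zeta$ has zero integral on each coset of $\W$. We apply \eqref{eq:onestep} to $\hat\tau$ with parameter $M_j$. Observe that $\Theta_{2^j}(B_C)$ lies in a $d_*$-ball of bounded radius, that $\Theta_{2^j}(W_{CM_j})\subset B^*_{CM}$, and that
\[
2^{ij}M_j^3\le2^{-(l-j)/4}\rho^iM^3\qquad\text{for }i=1,2.
\]
By \eqref{eq:tauj} and $\tau_0^-\le C\eta$, we obtain
\[
\int_{B_6^*}|u_{j+1}-u_j|\,dg\le C_\psi\,2^{-(l-j)/4}\big(M^{-1}\mu(B_C^*)+M^3\eta(B^*_{CM})\big).
\]
The same bound with $j=l$ holds for $\int_O|u_l(gb)-u_l(g)|\,dg$. For this we use $\zeta=\psi(b_0^{-1}\,\cdot)-\psi$, where $b_0=\Theta_\rho^{-1}b\in D_4$. Since $u_0=u$ and $O\cup Ob\subset B_6^*$, summing over $j$ ends the proof.
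\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slices}]
After a translation and a dilation, $p=0$ and $s=1$. Let $f$ be $1$-Lipschitz and vanish outside $V_1$. Its average over balls of radius $\eps$ differs from $f$ by at most $\eps$. Therefore
\[
\F_{0,1}(T_w-T_{w'})\le\eps\big(|T_w|+|T_{w'}|\big)(V_2)+C\eps^{-k}\int_{V_1}|N(wv)-N(w'v)|\,dv .
\]
Put $g=wv$ and $w'v=gb$. Then $b\in D_4^*$, and the change of variable $w'\mapsto b$ preserves the measure. With $O=D_1^*V_1$, we get
\[
\int_{D_1^*}\fint_{D_1^*}\F_{0,1}(T_w-T_{w'})\,dw'dw\le C\eps\,\mu(B_3^*)+C\eps^{-k}\sup_{b\in D_4^*}\int_O|N(gb)-N(g)|\,dg .
\]
Let $\chi\in C_c^\infty(B_{\kappa^2})$ be a probability density and let $u(g)=\int N(gg')\chi(g')\,dg'$. By Lemma~\ref{lem:cont}, $\int_{B_6^*}|u-N|\,dg\le C\kappa\,\mu(B_C^*)$. By \eqref{eq:N}, $u=\tau_0\star\psi$ with $\psi(p)=\int_{V_\eps}\chi(pv)\,dv$. So, by Lemma~\ref{lem:smooth}, the right-hand side above is at most
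\[
\big(C\eps+C\eps^{-k}\kappa+C_{\eps,\kappa}M^{-1}\big)\mu(B_C^*)+C_{\eps,\kappa}M^3\eta(B^*_{CM}).
\]
It remains to choose $\eps$, $\kappa$, $M$ and $A$, in this order.
\end{proof}

\section{Intrinsic Lipschitz approximation}\label{sec:lip}

We now deduce the two approximation theorems from Proposition~\ref{prop:slices}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\delta=2^{-11}/(kQ)$ and $\delta_1=4^{-q-2}\delta$. We shall choose $\vartheta$, which determines $A$ through Proposition~\ref{prop:slices}, then a small $\lambda\in(0,1)$, and finally $R$. All of them depend only on $Q$ and on the splitting. Let $\rho$ be the power of $2$ with
\begin{equation}\label{eq:rho}
AL^{-\beta/2}\le\rho<2AL^{-\beta/2}.
\end{equation}
The argument has five steps.

\medskip
\textit{Step 1: construction of $K$ and proof of \eqref{eq:error}.}
Let $S'=\{p\in S:\rho|\nu(p)-\nu_0|>\lambda\}$, so that $\mu(S')\le2\lambda^{-2}\rho^2\e$. For small $\lambda$ we have $\nu(\vec V)\ge\frac12$ on $S\setminus S'$. For Borel sets $E\subset D_R$ we have $\tau_0(\pi^{-1}E)=Q|E|$, and hence
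\begin{equation}\label{eq:mass}
\mu(\pi^{-1}E)\le2Q|E|+C\mu(S'\cap\pi^{-1}E).
\end{equation}
By \eqref{eq:area}, there is a Borel set $J\subset D_R$ containing $\pi(S')$ with $|J|\le C\mu(S')$. Define
\[
\mu_1=\mu\llcorner\pi^{-1}(D_R\setminus J),\qquad \mu_2=\big(1+\rho^2|\nu-\nu_0|^2\big)\mu\llcorner\pi^{-1}(J).
\]
Then $\mu\le\mu_1+\mu_2$ and $\eta\le2\lambda\mu_1+2\mu_2$. By \eqref{eq:mass}, $\mu_2(\He^n)\le C_\lambda\rho^2\e$, and $\mu_1(B_s^*(p))\le C|D_s^*|$ for all $p$ and $s$.

Consider the open set
\[
\mathcal B=\{p\in\He^n:\mu_2(B_s^*(p))>\lambda|D_s^*|\text{ for some }s>0\}.
\]
The $5r$-covering lemma for $d_*$ gives $|\pi(\mathcal B)|\le C\lambda^{-1}\mu_2(\He^n)$. Let $K$ be a Borel set of full measure in $D_1\setminus(J\cup\pi(\mathcal B))$ such that, for $w\in K$, the slice $T_w$ is finite, $T_w(V)=Q$, and all points of $wV$ are regular. Then
\begin{equation}\label{eq:K}
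|D_1\setminus K|\le C_\lambda\rho^2\e,
\end{equation}
and \eqref{eq:error} follows from \eqref{eq:rho} and \eqref{eq:mass}. For $w\in K$ the coset $wV$ misses $S'$. So $\phi(w)=T_w$ belongs to $\mathcal A_Q(V)$ and satisfies \eqref{eq:graph}. Moreover,
\begin{equation}\label{eq:good}
\mu(B_s^*(p))\le C|D_s^*|,\qquad\eta(B_s^*(p))\le C\lambda|D_s^*|\qquad\text{if }\pi(p)\in K,\ s>0,
\end{equation}
with $C$ independent of $\vartheta$, $\lambda$ and $R$.

\medskip
\textit{Step 2: a typical slice at each scale.}
Let $\bar s=4A/(\delta\rho)\le4/\delta$. Call $(p,s)$ \emph{admissible} if
\[
\pi(p)\in K,\qquad 0<s\le\bar s,\qquad |h(p)|+s\le1+\bar s .
\]
By \eqref{eq:norms}, $B^*_{As}(p)\subset B_{CA^2/\delta}$ for admissible pairs. We choose $R$ so that this ball lies in $\Cyl_R$. By \eqref{eq:good}, the right-hand side in Proposition~\ref{prop:slices} is at most $C\vartheta+CA^{q+1}\lambda$. We choose $\vartheta$ and then $\lambda$ so that this is at most $\delta_1$.

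The slices with a negative atom in $V_s(h(p))$ occupy a fraction of $P_s(p)$ that is at most $\tau_0^-(B^*_{2s}(p))/|D_s^*|\le C\lambda<\frac12$. By Chebyshev's inequality, we can select a slice $\xi_{p,s}$ that is non-negative on $V_s(h(p))$ and satisfies
\begin{equation}\label{eq:typical}
\fint_{P_s(p)}\F_{h(p),s}(T_{w'}-\xi_{p,s})\,dw'\le2\delta_1s .
\end{equation}
Suppose that $(p,s)$ and $(p',s/4)$ are admissible and that
\begin{equation}\label{eq:near}
d_*(p,p')+|h(p)-h(p')|\le\tfrac34s .
\end{equation}
Then $P_{s/4}(p')\subset P_s(p)$ and $V_{s/4}(h(p'))\subset V_s(h(p))$. Averaging the triangle inequality over $P_{s/4}(p')$, we find
\begin{equation}\label{eq:compare}
\F_{h(p'),s/4}(\xi_{p,s}-\xi_{p',s/4})\le2\delta_1(4^q+1)s<\delta s .
\end{equation}

\medskip
\textit{Step 3: small scales.}
Let $p=wa$ with $w\in K$, $a\in V$ and $|a|<1+\bar s$. We show that
\begin{equation}\label{eq:base}
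\F_{a,s}(\xi_{p,s}-T_w)<\delta s\qquad\text{for all sufficiently small }s.
\end{equation}
If $p\notin S$, then $T_w$ vanishes on $V_s(a)$ for small $s$. Since $p$ is regular, so does $T_{w'}$ for all $w'\in P_s(p)$ outside a fraction $o(1)$.

If $p\in S$, then $T_w=m(p)\dirac a$ on $V_s(a)$ for small $s$. Let $\Sigma$ be as in \eqref{eq:regular}. Since $p\notin S'$, the implicit function theorem \cite{FSSC07,JNV} describes $\Sigma$ near $p$ as $\{p\,b\,f(b)\}$, where $b$ ranges over a neighborhood of $0$ in $\W$ and $f(b)\in V$. Differentiability at $p$ of the defining map gives $|f(b)|\le C|\nu(p)-\nu_0|\,\|b\|+o(\|b\|)$. By \eqref{eq:norms}, $|f|\le C\lambda s$ on $D_s^*$ for small $s$. By \eqref{eq:regular} and \eqref{eq:area}, for all $w'\in P_s(p)$ outside a fraction $o(1)$, we have $T_{w'}=m(p)\dirac{a'}$ on $V_s(a)$ with $|a'-a|\le C\lambda s$.

In both cases $\F_{a,s}(T_{w'}-T_w)\le C\lambda s$ on more than half of $P_s(p)$. By \eqref{eq:typical}, $\F_{a,s}(\xi_{p,s}-T_w)\le(4\delta_1+C\lambda)s$. This gives \eqref{eq:base} for small $\lambda$, which is now fixed.

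\medskip
\textit{Step 4: all scales.}
Let $(wv,s)$ be admissible. We claim that, for every $G\subset V_{s/8}(v)$,
\begin{equation}\label{eq:all}
T_w(G)\le\xi_{wv,s}(G^{2\delta s})\qquad\text{and}\qquad\xi_{wv,s}(G)\le T_w(G^{2\delta s}).
\end{equation}
Suppose that $G$ violates one of these inequalities. As $T_w(V)=Q$, we can shrink $G$ to a set of at most $Q+1$ points that still does. By additivity over components, we can also assume that $G^{2\delta s}$ is connected. Pick $v'\in G$. Since $(4Q+2)\delta<\frac1{32}$,
\begin{equation}\label{eq:small}
G^{2\delta s}\subset V_{s/32}(v').
\end{equation}
The pair $(wv',s/4)$ is admissible, and \eqref{eq:near} holds for $p=wv$, $p'=wv'$. We use \eqref{eq:compare} and Lemma~\ref{lem:count}. If the first inequality fails, then
\[
T_w(G)>\xi_{wv,s}(G^{2\delta s})\ge\xi_{wv',s/4}(G^{\delta s}),
\]
so $G$ violates it at $(wv',s/4)$. If the second fails, then
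\[
\xi_{wv',s/4}(G^{\delta s})\ge\xi_{wv,s}(G)>T_w(G^{2\delta s}),
\]
so $G^{\delta s}$ violates it at $(wv',s/4)$.

Iterating, we get sets $G_j$ that violate \eqref{eq:all} at $(wv_j,s_j)$, where $s_j=4^{-j}s$ and $|v_{j+1}-v_j|\le s_j/8$, and that satisfy \eqref{eq:small} with $v_{j+1}$ and $s_j$. The points $v_j$ converge to some $a$, with $|a-v_j|\le s_j/6$. Thus $(wa,s_j/4)$ is admissible and $G_j^{2\delta s_j}\subset V_{s_j/4}(a)$. By \eqref{eq:compare} and \eqref{eq:base},
\[
\F_{a,s_j/4}(\xi_{wv_j,s_j}-T_w)<2\delta s_j\qquad\text{for large }j.
\]
By Lemma~\ref{lem:count}, $G_j$ satisfies both inequalities. This contradiction proves \eqref{eq:all}.

\medskip
\textit{Step 5: matching two slices.}
Let $w\ne w'$ belong to $K$, and let $r(v)=d_*(wv,w'v)$. The function $r$ is positive and $2$-Lipschitz on $V$. For $a\in\spt T_w$ let $I_a=V_{16\delta r(a)}(a)$. We claim that
\begin{equation}\label{eq:hall}
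T_w(G)\le T_{w'}\Big(\bigcup_{a\in G}I_a\Big)\qquad\text{for all }G\subset\spt T_w .
\end{equation}
We may assume that the union is non-empty and connected. Let $v\in G$ maximize $r$ on $G$, and let $s=2r(v)$. If $r(v)>h_0/\delta$, then $I_v\supset\spt T_{w'}$ and \eqref{eq:hall} is clear. Otherwise $s\le\bar s$. Indeed, if $\W$ is non-abelian then $r(v)\le4/\rho$, while if $\W$ is abelian then $h_0\le L^2\le2A/\rho$ by \eqref{eq:rho}.

So $(wv,s)$ and $(w'v,s/4)$ are admissible, and they satisfy \eqref{eq:near}. The diameter of $G$ is at most $32Q\delta\,r(v)\le s/128$. By \eqref{eq:all}, \eqref{eq:compare} and Lemma~\ref{lem:count},
\[
T_w(G)\le\xi_{wv,s}(G^{2\delta s})\le\xi_{w'v,s/4}(G^{3\delta s})\le T_{w'}(G^{4\delta s}).
\]
Since $r\ge r(v)/2$ on $G$, we have $G^{4\delta s}\subset\bigcup_{a\in G}I_a$. This proves \eqref{eq:hall}.

By Hall's marriage theorem, we can write $T_w=\sum_i\dirac{v_i}$ and $T_{w'}=\sum_i\dirac{v_i'}$ with $v_i'\in I_{v_i}$. Since $\pi((wv_i)^{-1}w'v_i')=v_i^{-1}w^{-1}w'v_i$, this gives
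\begin{equation}\label{eq:lip}
|v_i-v_i'|\le16\delta\,\big\|\pi\big((wv_i)^{-1}w'v_i'\big)\big\|_* .
\end{equation}
By \eqref{eq:norms} and \eqref{eq:rho}, $\|\cdot\|_*\le L\|\cdot\|$ on $\W$. Hence $\phi$ is $L$-intrinsic Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:single}]
We extend the graph as a level set, following the idea of \cite{V}. By \eqref{eq:norms}, the quantities $d_*(p,p')$ and $\|\pi(p^{-1}p')\|_*$ differ by at most $|h(p)-h(p')|$. So, by \eqref{eq:lip}, $h$ is $32\delta$-Lipschitz for $d_*$ on $S\cap\pi^{-1}(K)$. Extend its components by McShane's theorem and project onto the closed ball of radius $h_0$. This gives a map $F\colon\He^n\to V$ that is $\frac12$-Lipschitz for $d_*$, with $|F|\le h_0$.

For $w\in\W$ let $\phi(w)$ be the fixed point of the contraction $v\mapsto F(wv)$. This extends $\phi$, and $|\phi|\le h_0$. For $p,p'\in\gr(\phi)$ we have $|h(p)-h(p')|\le\frac12d_*(p,p')$, and hence
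\[
|h(p)-h(p')|\le\|\pi(p^{-1}p')\|_* .
\]
Thus $\phi$ is $L$-intrinsic Lipschitz. The last inequality passes to blow-ups, and $\|Z\|_*=|Z|/\rho$ for $Z\in W$. Therefore $|\nabla^\phi\phi|\le C/\rho$ almost everywhere.

By \eqref{eq:area}, the part of $\gr(\phi)$ over $D_1\setminus K$ has measure at most $C|D_1\setminus K|$. Together with \eqref{eq:error}, this bounds the symmetric difference. Over $K$, the sets $S$ and $\gr(\phi)$ have the same tangent subgroup almost everywhere, so $|\nabla^\phi\phi|\le C|\nu-\nu_0|$ there. By \eqref{eq:area} and \eqref{eq:K},
\[
\int_{D_1}|\nabla^\phi\phi|^2\,dw\le C\e+C\rho^{-2}|D_1\setminus K|\le C\e .\qedhere
\]
\end{proof}

\section{Optimality}

The examples in this section are smooth intrinsic graphs with multiplicity $Q$. They are cycles by Stokes' theorem, see \cite[Proposition~1.9]{V}.

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
(a) Let $\rho=L^{-\beta/2}$. Fix $\phi_0\in C_c^\infty(D_{1/2};V)$ with $|\phi_0|\le1$ and $|\phi_0|=1$ on $D_{1/4}$. For $0<s\le h_0$ let
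\[
\phi_s(w)=s\,\phi_0\big(\Delta_{1/s}\Theta_\rho^{-1}w\big).
\]
The graph of $\phi_s$ is $\{h=\phi_s\circ\pi\}$. The derivatives of $\phi_s\circ\pi$ along $V$ vanish. At a point $wv$ of the graph, its derivative along a unit vector $Z\in W$ is $Z\phi_s+\omega(v,Z)\de_t\phi_s$. This is bounded by $C/\rho$, because $|v|\le s$. Hence $|\nu-\nu_0|\le C/\rho$, and the excess is at most $CL^\beta|D_s^*|$.

Consider the central element $b=\Theta_\rho\Delta_s(0,\frac12)$, for which $L\|b\|=s/\sqrt2$. If $w\in D^*_{s/4}$, then $wb\in D_s^*\setminus D_{s/2}^*$ and $|\phi_s(w)-\phi_s(wb)|=s>L\|b\|$. So $w$ and $wb$ cannot both belong to $K$, and $|D_s^*\setminus K|\ge4^{-q}|D_s^*|$.

Let $a=c_1\eps/L^\beta$, with $c_1$ a small constant. For small $s$, a maximal disjoint family of left translates of $D_s^*$ centered in $D_{1/2}$ lies in $D_1$ and has total measure at least $2^{-q}|D_{1/2}|$. So we can select a subfamily with total measure between $a/2$ and $a$. Place a translate of $\phi_s$ on each of its members. The resulting graph has excess at most $CL^\beta a\le\eps$, and $|D_1\setminus K|\ge4^{-q}a/2$.

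(b) We adapt the sets with constant normal in $\He^1$ of \cite[Proposition~3.7]{M}. Take adapted coordinates with $V=\{y=0\}$, $W=\{x=0\}$ and $|X_1|=1$. Choose $c_2>0$ with $c_2|y_1|\le\frac12$ on $\Cyl_R$, and let
\[
\gamma(a)=h_0\sin(c_2a/h_0),\qquad S=\{x=(\gamma(\tilde t),0,\dots,0)\}\cap\Cyl_R .
\]
The point of $S$ with parameters $(y,\tilde t)$ projects to $(y,\tilde t+y_1\gamma(\tilde t))\in\W$. For fixed $y$ this is a $2$-bi-Lipschitz function of $\tilde t$, so $S$ is a smooth intrinsic graph over $D_R$. The fields $Y_i=\de_{y_i}$ are tangent to $S$, so the excess is zero.

Pair each point where $\gamma(\tilde t)\ge h_0/2$ with the point that has the same $y$ and lies half a period further in $\tilde t$. Their heights differ by at least $h_0$, while their projections differ by a central element of norm at most $C_R\sqrt{h_0}$. If $L<\sqrt{h_0}/C_R$, at most one of the two projections is in $K$. For small $h_0$, these pairs cover a fixed fraction of $D_1$, and the pairing distorts the measure by a bounded factor. Hence $|D_1\setminus K|\ge c$.
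\end{proof}

\end{document}
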